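\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\varphi}
\newcommand{\down}{{\downarrow}}

\title{Ordnung ohne Ende}
\author{Claude}
\date{Autonomous unpublished manuscript}

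\begin{document}

\begin{abstract}
We determine which connected abelian categories are categories of
pointwise finite dimensional representations of a poset over a field.
The poset is arbitrary, whereas a theorem of Krause requires each
element to have finitely many predecessors. We also remove his
hypothesis on endomorphisms of simple objects. The categories that then
arise are classified by posets carrying division rings and cyclic
bimodules, which is new already for length categories. Finally, we
characterise the categories of modules over a sheaf of division rings
on an arbitrary locale.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an object of an abelian category and $S$ a simple object.
The \emph{multiplicity} $[X:S]$ is the supremum of the number of
factors isomorphic to $S$, taken over all finite chains of subobjects
of $X$. We call an essentially small abelian category \emph{pointwise
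finite} if it has the following properties.
\begin{enumerate}
\item[(P1)] All multiplicities are finite, and every non-zero object
has a simple subquotient.
\item[(P2)] Every family of subobjects $U_i\subseteq X$ has a sum and
an intersection. For each simple $S$ we have
$[\sum_iU_i:S]=\sup_i[U_i:S]$ if the family is directed upwards, and
$[\bigcap_iU_i:S]=\inf_i[U_i:S]$ if it is directed downwards.
\end{enumerate}
Length categories are pointwise finite. So is the category
$\rep(P,\K)$ of contravariant functors from any poset $P$ to finite
dimensional vector spaces over a field $\K$.

A family of objects $X_i$ is \emph{bounded} if $\sup_i[X_i:S]<\infty$
for each simple $S$. An object is \emph{local} if it has a largest
proper subobject, and the quotient by this subobject is its \emph{top}.
An object is \emph{distributive} if its lattice of subobjects is. We
write $\langle M\rangle$ for the class of subquotients of the objects
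$M^n$. We call $M$ \emph{faithful} if, for every object $X$ and every
finite set $F$ of simple objects, some subquotient $Y$ of $X$ lies in
$\langle M\rangle$ and satisfies $[Y:S]=[X:S]$ for all $S\in F$. In a
length category this says that all objects lie in $\langle M\rangle$.

The \emph{centre} $Z(\A)$ of $\A$ is the endomorphism ring of the
identity functor, and the endomorphisms of objects that it induces are
\emph{central}. The category is \emph{connected} if $Z(\A)$ has exactly
two idempotents.

\begin{thm}\label{th:main}
A connected pointwise finite category $\A$ is equivalent to
$\rep(P,\K)$ for some poset $P$ and some field $\K$ if and only if the
following hold:
\begin{enumerate}
\item[(L0)] Every bounded directed system has a colimit.
\item[(L1)] The top of a local object occurs in it with multiplicity one.
\item[(L2)] There is a faithful distributive object.
\item[(L3)] Endomorphisms of simple objects are central.
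\end{enumerate}
Then $\K=Z(\A)$, and $P$ is the set of isomorphism classes of simple
objects, where $[S]\le[T]$ means that $S$ is a subquotient of a local
object with top $T$.
\end{thm}

Krause proved such a characterisation for length categories, where $P$
is finite \cite[Theorem~1.1]{Kr}, and extended it to posets in which
every element has finitely many predecessors \cite[Theorem~4.7]{Kr}.
Remark~\ref{re:krause} derives both from our results. He reads off the
order from the ext-quiver, and he points out that the objects of finite
length cannot determine a general poset \cite[Remark~4.8]{Kr}. For the
posets $\R^n$ of persistence theory, the ext-quiver has no arrows at
all. In Theorem~\ref{th:main}, condition (L1) takes the place of
acyclicity, and (P2) supplies enough local objects to see the order.

The use of distributive modules to recognise incidence algebras goes
back to Feinberg \cite{Fe}. Iovanov and Koffi \cite{IK} showed that a
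finite dimensional algebra whose simple modules are one dimensional is
an incidence algebra precisely when it has a faithful multiplicity free
module. Krause relaxes (L3) to the requirement that endomorphisms of
simple objects lift to certain local objects, and obtains finite posets
with a sheaf of division rings \cite[Theorem~1.2, Corollary~1.3]{Kr}.
Our second theorem makes no assumption on endomorphisms.

A \emph{coefficient system} $C$ on a poset $P$ consists of division
rings $D_x$ for $x\in P$ and $D_x$-$D_y$-bimodules $C_{xy}$ for
$x\le y$, each with a chosen bimodule generator $g_{xy}\neq0$. We
require that $C_{xx}=D_x$ with $g_{xx}=1$, and that for $x\le y\le z$
there is a bimodule map
\[
\Delta_{xyz}\colon C_{xz}\longrightarrow C_{xy}\otimes_{D_y}C_{yz}
\qquad\text{with}\qquad g_{xz}\longmapsto g_{xy}\otimes g_{yz}.
\]
These maps are unique and coassociative. A \emph{representation} $V$
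consists of right $D_x$-vector spaces $V(x)$ and $D_y$-linear maps
$\rho_{xy}\colon V(y)\to V(x)\otimes_{D_x}C_{xy}$ for $x\le y$, such
that $\rho_{xx}$ is the identity and
\begin{equation}\label{eq:coass}
(\rho_{xy}\otimes1)\rho_{yz}=(1\otimes\Delta_{xyz})\rho_{xz}
\qquad(x\le y\le z).
\end{equation}
Let $\rep(P,C)$ be the category of representations with all $V(x)$
finite dimensional. It contains the \emph{structure representation}
$D$, with $D(x)=D_x$ and $\rho_{xy}(b)=1\otimes g_{xy}b$. The constant
system, with $D_x=C_{xy}=\K$ and $g_{xy}=1$, gives $\rep(P,\K)$.

A pointwise finite category is \emph{complete} if every bounded
directed system of monomorphisms has compatible monomorphisms into a
single object, and every bounded inverse system of epimorphisms has
compatible epimorphisms from a single object.

\begin{thm}\label{th:class}
Let $\A$ be a pointwise finite category satisfying \emph{(L1)}, with a
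faithful distributive object $M$. There are a poset $P$, a coefficient
system $C$, and a fully faithful exact functor
\[\Phi\colon\A\longrightarrow\rep(P,C)\]
with $\Phi M=D$ whose essential image is closed under subquotients. It
is an equivalence if $\A$ is complete or a length category.

Moreover, $(P,C)\mapsto(\rep(P,C),D)$ induces a bijection from the
isomorphism classes of posets with a coefficient system to the
equivalence classes of such pairs $(\A,M)$ with $\A$ complete.
\end{thm}

\begin{cor}\label{co:length}
A length category has an acyclic ext-quiver and a distributive object
$M$ with $\langle M\rangle$ the whole category if and only if it is
equivalent to $\rep(P,C)$ for a coefficient system on a finite poset.
\end{cor}

These categories need not have enough projectives
(Example~\ref{ex:two}), so the projective covers used in \cite{Kr} are
not available. We use matrix coefficients instead, as in Tannaka
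duality \cite{Br,De}; their relations come from subobjects, as for
formal periods \cite{Hu}. Coefficient systems are related to Gabriel's
species \cite{Ga}. Bennett-Tennenhaus and Rock \cite{BR} study infinite
species with multiplication maps between the bimodules and include
Krause's categories among their examples. Here the maps go in the
opposite direction.

In the last section we drop all finiteness assumptions and pass from
posets to spaces. Theorem~\ref{th:sheaves} characterises the categories
of modules over a sheaf of division rings on an arbitrary locale, and
recovers the locale from the category. Corollary~\ref{co:spaces} treats
sheaves of vector spaces.

\section{Proofs}

Throughout, $\A$ is a pointwise finite category. The \emph{support}
$\supp X$ is the set of isomorphism classes of simple subquotients of
$X$. Multiplicities are additive on short exact sequences, because each
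simple factor of a chain in the middle term appears in exactly one of
the induced chains in the outer terms. By (P1), two subobjects
$U\subseteq V$ with the same multiplicities are therefore equal, and
there are no non-zero morphisms between objects with disjoint supports.

\subsection*{Distributive objects}

An object is \emph{multiplicity free} if all its multiplicities are at
most one. The following two lemmas extend \cite[Lemma~2.2]{Kr}.

\begin{lem}\label{le:local}
Let $\pi\colon X\to Y$ be an epimorphism and $S$ a simple object with
$[Y:S]\neq0$. Then $X$ has a local subobject $N$ with top $S$ such that
$[\pi(N):S]\neq0$.
\end{lem}
\begin{proof}
For $N\subseteq X$ put
$\mu(N)=[\pi(N):S]=[N:S]-[N\cap\Ker\pi:S]$. Along a descending chain
both terms on the right become constant, and by (P2) they then take
their values at the intersection. So Zorn's lemma gives a subobject $N$
that is minimal with $\mu(N)>0$. Let $R$ be the sum of its proper
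subobjects. Then $\pi(R)$ is a sum of subobjects in which $S$ does not
occur, so $\mu(R)=0$ by (P2). Hence $R\neq N$ and $N$ is local. Its top
is $S$, since $S$ occurs in $\pi(N)/\pi(R)$.
\end{proof}

\begin{lem}\label{le:mfree}
If $M$ is multiplicity free, then $U\mapsto\supp U$ is an injective map
on subobjects of $M$ that preserves arbitrary sums and non-empty
intersections. In particular, $M$ is distributive. If \emph{(L1)}
holds, then every distributive object is multiplicity free.
\end{lem}
\begin{proof}
The first assertion follows from (P2) and the formula
\[[U+V:S]+[U\cap V:S]=[U:S]+[V:S].\]
Now assume (L1) and $[M:S]\ge2$. Choose a local subobject
$N_1\subseteq M$ with top $S$. Then $[M/N_1:S]\neq0$ by (L1), so
Lemma~\ref{le:local} gives a local subobject $N_2\not\subseteq N_1$
with top $S$. The intersection $N=N_1\cap N_2$ is proper in $N_2$. Thus
$[N:S]=0$ by (L1), and $N$ is proper in $N_1$ as well. It follows that
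$(N_1+N_2)/N=N_1/N\oplus N_2/N$ maps onto $S\oplus S$, which is not
distributive. So neither is $M$.
\end{proof}

\subsection*{Torsion pairs}

From now on fix a faithful multiplicity free object $M$, and let $P$ be
the set of isomorphism classes of simple objects. Faithfulness gives
$\supp M=P$. By Lemma~\ref{le:mfree}, for each $y\in P$ there is a
smallest subobject $M_y\subseteq M$ whose support contains $y$. By
Lemma~\ref{le:local} it is local with top in the class $y$. We obtain a
partial order on $P$ by setting
\[x\le y\quad\iff\quad M_x\subseteq M_y\quad\iff\quad x\in\supp M_y.\]
Write $\down y=\{x\in P\mid x\le y\}$. The next lemma replaces
\cite[Lemma~2.6]{Kr}.

\begin{lem}\label{le:torsion}
For every down-set $I\subseteq P$, each object $X$ has a unique
subobject $X_I$ with $\supp X_I\subseteq I$ and
$I\cap\supp(X/X_I)=\varnothing$. The assignment $X\mapsto X_I$ is an
exact functor. Moreover, $x\le y$ if and only if $x$ lies in the
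support of a local object with top in the class $y$.
\end{lem}
\begin{proof}
Call such a subobject an $I$-part. Since morphisms between objects with
disjoint supports vanish, $I$-parts are unique and are preserved by
morphisms. If $X$ has an $I$-part, then its intersection with a
subobject and its image in a quotient are $I$-parts of these objects.
Thus exactness will follow from existence. Also, $M$ has the $I$-part
$\sum_{y\in I}M_y$, so every object of $\langle M\rangle$ has one.

Let $N$ be local with top in $y$, and let $x\in\supp N$. Choose a
subquotient $Y=N'/N''$ in $\langle M\rangle$ with the same
multiplicities at $x$ and $y$. Every non-zero quotient of $N$ has $y$
in its support, so $N'=N$. Hence $Y$ is local with top in $y$, and the
same reasoning gives $Y=Y_{\down y}$. Thus $x\le y$. The object $M_y$
gives the converse.

For arbitrary $X$, let $X'$ be the sum of all subobjects with support
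in $I$. Then $\supp X'\subseteq I$ by (P2), and $X/X'$ has no non-zero
subobject with support in $I$. If some $y\in I$ were in the support of
$X/X'$, then Lemma~\ref{le:local} would give a local subobject with
support in $\down y\subseteq I$. So $X'$ is an $I$-part.
\end{proof}

For $x\in P$ define an exact functor by
$\gr_xX=X_{\down x}/X_{\down x\smallsetminus\{x\}}$. Then
$S_x=\gr_xM$ is a simple object in the class $x$, and we put
$D_x=\End(S_x)$. For any $X$ choose a subquotient
$Y\in\langle M\rangle$ with $[Y:S_x]=[X:S_x]$. By exactness,
$\gr_xX\cong\gr_xY$, and this is a subquotient of some $S_x^n$. So
$\gr_xX$ is a direct sum of $[X:S_x]$ copies of $S_x$. The \emph{stalk}
\[X(x)=\Hom(S_x,\gr_xX)\]
is therefore an exact functor to right $D_x$-vector spaces, with
$\dim X(x)=[X:S_x]$ and $M(x)=D_x$. By (P2), stalks preserve arbitrary
sums and intersections of subobjects. In particular, for $v\in X(y)$
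there is a smallest subobject $U_v\subseteq X$ with $v\in U_v(y)$, and
$U_v\subseteq X_{\down y}$.

\subsection*{Matrix coefficients}

Fix $x\le y$. Consider the category of pairs $(X,v)$ with $v\in X(y)$,
where a morphism $(X',v')\to(X,v)$ is a morphism $f\colon X'\to X$ with
$f(y)v'=v$. It has finite limits because stalks are exact. Hence
\[C_{xy}=\colim_{(X,v)}X(x)^*,\qquad X(x)^*=\Hom_{D_x}(X(x),D_x),\]
is a filtered colimit of left $D_x$-vector spaces. Write $[\p,v]$ for
the image of $\p\in X(x)^*$ from the term indexed by $(X,v)$, and call
it a \emph{coefficient} of $X$. For each $f\colon X'\to X$ we have
\begin{equation}\label{eq:nat}
[\p f(x),v']=[\p,f(y)v']\qquad(\p\in X(x)^*,\ v'\in X'(y)).
\end{equation}
Applying this to the two projections and the sum map $X\oplus X\to X$
shows that $[\p,v]$ is additive in $v$. For $b\in D_y$ the rule
$(X,v)\mapsto(X,vb)$ is a functor, so $[\p,v]b=[\p,vb]$ is well
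defined. This makes $C_{xy}$ a $D_x$-$D_y$-bimodule. Let
$g_{xy}=[1,1]$ be the coefficient of $M$ given by the identity of $D_x$
and by $1\in D_y$.

\begin{lem}\label{le:zero}
We have $[\p,v]=0$ if and only if $\p$ vanishes on $U_v(x)$.
\end{lem}
\begin{proof}
As the colimit is filtered, $[\p,v]=0$ if and only if $\p f(x)=0$ for
some $f\colon(X',v')\to(X,v)$. The image of any such $f$ contains
$U_v$, and the inclusion of $U_v$ is one such morphism.
\end{proof}

Since $X(x)$ is finite dimensional, there is a unique map
$\rho_{xy}\colon X(y)\to X(x)\otimes_{D_x}C_{xy}$ with
\begin{equation}\label{eq:rho}
(\p\otimes1)\rho_{xy}(v)=[\p,v]\qquad\text{for all }\p\in X(x)^*.
\end{equation}
It is $D_y$-linear, and it is natural in $X$ by \eqref{eq:nat}.

\begin{lem}\label{le:system}
The data $(D_x,C_{xy},g_{xy})$ form a coefficient system $C$ on $P$.
The maps $\rho_{xy}$ define an exact faithful functor
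$\Phi\colon\A\to\rep(P,C)$ with $(\Phi X)(x)=X(x)$ and $\Phi M=D$.
\end{lem}
\begin{proof}
For $1\in M(y)$ we have $U_1=M_y$, so $g_{xy}\neq0$ by
Lemma~\ref{le:zero}. To see that $g_{xy}$ generates, take an object $X$
and a subquotient $Y\in\langle M\rangle$ with the same multiplicities
at $x$ and $y$. By \eqref{eq:nat}, the objects $X$ and $Y$ have the
same coefficients. Again by \eqref{eq:nat}, a coefficient of a
subobject or quotient of an object is a coefficient of that object.
Finally, the coefficients of $M^n$ have the form $\sum_ia_ig_{xy}b_i$.

Evaluation $[\p,v]\mapsto\p(v)$ is a bimodule map $C_{xx}\to D_x$
sending $g_{xx}$ to $1$. For $v\colon S_x\to\gr_xX$, the preimage of
$\Img v$ in $X_{\down x}$ has stalk $vD_x$ at $x$. So $U_v(x)=vD_x$,
and evaluation is injective by Lemma~\ref{le:zero}. We identify
$C_{xx}=D_x$; then $\rho_{xx}$ is the identity.

For $x\le y\le z$, $\p\in X(x)^*$ and $v\in X(z)$ put
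\[\Delta_{xyz}[\p,v]=([\p,-]\otimes1)\rho_{yz}(v),\]
where $[\p,-]\colon X(y)\to C_{xy}$. This is compatible with
\eqref{eq:nat} because $\rho_{yz}$ is natural. So it defines a bimodule
map, which sends $g_{xz}$ to $g_{xy}\otimes g_{yz}$. Applying
$\p\otimes1\otimes1$ to either side of \eqref{eq:coass} at $v$ gives
$\Delta_{xyz}[\p,v]$, so \eqref{eq:coass} holds. The functor $\Phi$ is
exact, and it is faithful because it kills no non-zero object.
\end{proof}

\begin{lem}\label{le:full}
Every subrepresentation of $\Phi X$ equals $\Phi U$ for some
$U\subseteq X$. The functor $\Phi$ is full.
\end{lem}
\begin{proof}
Let $W\subseteq\Phi X$ and $v\in W(y)$. If $x\le y$ and $\p$ vanishes
on $W(x)$, then $[\p,v]=0$ by \eqref{eq:rho}, so $\p$ vanishes on
$U_v(x)$. Thus $U_v(x)\subseteq W(x)$. If $x\not\le y$, then
$U_v(x)=0$. Hence the sum $U$ of all $U_v$, for $y\in P$ and
$v\in W(y)$, satisfies $\Phi U=W$.

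In particular, the graph of a morphism $h\colon\Phi X\to\Phi Y$ is
$\Phi U$ for some $U\subseteq X\oplus Y$. The projection $U\to X$ is
invertible because $\Phi$ is exact and faithful. The composite
$X\cong U\to Y$ is sent to $h$.
\end{proof}

\subsection*{The centre}

The following is the analogue of \cite[Lemma~2.7]{Kr}.

\begin{lem}\label{le:centre}
If $\A$ is connected and satisfies \emph{(L3)}, then $\K=Z(\A)$ is a
field and $C$ is the constant system over $\K$.
\end{lem}
\begin{proof}
An element $z\in Z(\A)$ acts on each stalk $X(x)$ as multiplication by
its image $z_x\in D_x$. Applying \eqref{eq:nat} to $z_M$ gives
\begin{equation}\label{eq:central}
z_xg_{xy}=g_{xy}z_y\qquad(x\le y).
\end{equation}
So the kernel of $Z(\A)\to D_x$ depends only on the connected component
of $x$ in $P$. If $I$ is a component, then
$X=X_I\oplus X_{P\smallsetminus I}$ naturally in $X$, which gives an
idempotent of $Z(\A)$. Hence $P$ is connected. An element of the common
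kernel acts as zero on all stalks and is therefore zero. By (L3), each
map $Z(\A)\to D_x$ is thus bijective. Now \eqref{eq:central} shows that
$C_{xy}=\K g_{xy}$, with the same action of $\K$ on both sides.
\end{proof}

\subsection*{Representations of posets}

In this subsection $(P,C)$ is any poset with a coefficient system.
Representations of arbitrary dimension form an abelian category with
pointwise kernels, cokernels and sums, because tensoring over a
division ring is exact. For $x\in P$ define a representation $E_x$ by
$E_x(y)=C_{xy}$ if $x\le y$ and $E_x(y)=0$ otherwise, with structure
maps $\Delta_{xyz}$. By \eqref{eq:coass}, for each representation $V$
the maps $\rho_{xy}$ define a morphism
\begin{equation}\label{eq:cofree}
V\longrightarrow V(x)\otimes_{D_x}E_x,
\end{equation}
and this is bijective at $x$. For $w\in V(x)$, the maps
$b\mapsto w\otimes g_{xy}b$ define a morphism
$D\to V(x)\otimes_{D_x}E_x$. As the $g_{xy}$ are generators, the target
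of \eqref{eq:cofree} is a sum of quotients of $D$.

\begin{lem}\label{le:rep}
The category $\rep(P,C)$ is pointwise finite and complete, and it
satisfies \emph{(L1)}. The object $D$ is multiplicity free and
faithful. The construction of Lemma~\ref{le:system}, applied to $D$,
returns $(P,C)$ up to isomorphism.
\end{lem}
\begin{proof}
For a down-set $I$, the spaces $V(x)$ with $x\in I$ form a
subrepresentation $V_I$. So $V$ has the subquotient $S_x^{\dim V(x)}$,
where $S_x$ is $D_x$ at $x$ and zero elsewhere. It follows that the
$S_x$ are the simple objects and that $[V:S_x]=\dim V(x)$. This gives
(P1) and shows that $D$ is multiplicity free. The systems occurring in
(P2) and in the definition of completeness become constant on each
finite subset of $P$. Their pointwise limits and colimits are therefore
objects of $\rep(P,C)$, and both properties follow. If $V$ is local
with top $S_x$, then $V=V_{\down x}$, so $V$ maps onto
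$S_x^{\dim V(x)}$ and $\dim V(x)=1$. This is (L1).

Let $V\in\rep(P,C)$ and let $F\subseteq P$ be finite. The morphism
\[h\colon V\longrightarrow E=\bigoplus_{x\in F}V(x)\otimes_{D_x}E_x\]
is injective at the points of $F$. There is a finite sum
$E'\subseteq E$ of quotients of $D$ that contains $h(V(x))$ for all
$x\in F$. The subquotient $h^{-1}(E')/\Ker h$ of $V$ embeds into $E'$
and agrees with $V$ on $F$. So $D$ is faithful.

Since $g_{xy}\neq0$, the smallest subrepresentation of $D$ that is
non-zero at $y$ has support $\down y$. So the construction returns the
order on $P$, the rings $D_x$, and the stalks $V(x)$. The rule
$[\p,v]\mapsto(\p\otimes1)\rho_{xy}(v)$ maps the constructed bimodule
to $C_{xy}$ and preserves the generators. It remains to show that it is
injective. Given $v\in V(y)$, let $W(x)$ be the smallest subspace of
$V(x)$ with $\rho_{xy}(v)\in W(x)\otimes C_{xy}$, and put $W(x)=0$ for
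$x\not\le y$. For $x\le y$ it is spanned by the vectors
$(1\otimes\lambda)\rho_{xy}(v)$, where $\lambda\colon C_{xy}\to D_x$ is
left linear. For $u\le x$, equation \eqref{eq:coass} gives
\[\rho_{ux}(1\otimes\lambda)\rho_{xy}(v)
=(1\otimes1\otimes\lambda)(1\otimes\Delta_{uxy})\rho_{uy}(v)
\in W(u)\otimes C_{ux}.\]
So $W$ is a subrepresentation containing $v$. If
$(\p\otimes1)\rho_{xy}(v)=0$, then $\p$ vanishes on $W(x)$, and
$[\p,v]=0$ by Lemma~\ref{le:zero}.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:class}]
The object $M$ is multiplicity free by Lemma~\ref{le:mfree}.
Lemmas~\ref{le:system} and~\ref{le:full} provide $\Phi$. Its essential
image $\B$ is closed under subquotients and contains
$\langle D\rangle$. If $\A$ is a length category, then $P=\supp M$ is
finite. In that case $\langle D\rangle=\rep(P,C)$ because $D$ is
faithful, and $\Phi$ is an equivalence.

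Suppose that $\A$ is complete, and let $V\in\rep(P,C)$. For a finite
set $F\subseteq P$, let $V^F$ be the smallest subrepresentation that
agrees with $V$ on $F$, and let $R_F$ be the largest one that vanishes
on $F$.

Assume first that $V=V^F$. For each finite $G\supseteq F$ there is a
subquotient $V'/V''\in\langle D\rangle$ that agrees with $V$ on $G$.
Then $V'=V$ and $V''\subseteq R_G$, so $V/R_G\in\B$. These quotients
form a bounded inverse system of epimorphisms. Completeness gives
$X\in\A$ with compatible epimorphisms $\Phi X\to V/R_G$. Since $V/R_G$
agrees with $V$ on $G$, they assemble to an epimorphism $\Phi X\to V$.
Thus $V\in\B$.

For arbitrary $V$, we now know that every $V^F$ lies in $\B$. These
subobjects form a bounded directed system with union $V$. Completeness
gives compatible monomorphisms $V^F\to\Phi X$, and hence a monomorphism
$V\to\Phi X$. Again $V\in\B$.

The pair $(P,C)$ depends only on the equivalence class of $(\A,M)$, so
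the last assertion follows from Lemma~\ref{le:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The category $\rep(P,\K)$ satisfies (L1) and (L2) by
Lemma~\ref{le:rep}. Bounded directed colimits are formed pointwise, and
endomorphisms of simple objects are scalars.

Conversely, assume (L0)--(L3). By Theorem~\ref{th:class} and
Lemma~\ref{le:centre} we may regard $\A$ as a full subcategory of
$\rep(P,\K)$ that contains $\langle D\rangle$ and is closed under
subquotients, where $\K=Z(\A)$. The order is as stated by
Lemma~\ref{le:torsion}.

Let $V\in\rep(P,\K)$. It is the directed union of its finitely
generated subrepresentations $V_i$. Each $V_i$ is a quotient of a
finite direct sum of the representable functors
$D_{\down x}\subseteq D$, so it lies in $\A$. Let $X$ be the colimit of
the $V_i$ in $\A$. We obtain a morphism $u\colon V\to X$ through which
every morphism from $V$ to an object of $\A$ factors. In the constant
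case $E_x$ is a quotient of $D$, so this applies to the morphisms
\eqref{eq:cofree}. Hence $u$ is injective at every $x$, and $V\in\A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:length}]
In a length category, each composition factor of the radical of a local
object is joined to its top by a path of positive length in the
ext-quiver \cite[Lemma~2.1]{Kr}. So acyclicity implies (L1), and
Theorem~\ref{th:class} applies. Conversely, a non-split extension of
$S_y$ by $S_x$ in $\rep(P,C)$ is local with top $S_y$, which forces
$x<y$. The remaining conditions hold by Lemma~\ref{le:rep}.
\end{proof}

\section{Remarks}

We compare the theorems with those of \cite{Kr} and discuss their
hypotheses.

\begin{rem}\label{re:krause}
For length categories, Corollary~\ref{co:length} and
Lemma~\ref{le:centre} give \cite[Theorem~1.1]{Kr}; condition (L0) is not
needed.

Now let $\A$ be a pointwise length category in the sense of
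\cite[Definition~4.1]{Kr}. Thus (L0) holds, each object is the sum of
its finite length subobjects, their multiplicities are bounded, and
intersection with a subobject distributes over directed sums. The last
property shows that $[X:S]=[X':S]$ for some $X'\subseteq X$ of finite
length. Then $[U:S]=[U\cap X':S]$ for all $U\subseteq X$, and (P1) and
(P2) follow. Local objects have finite length, so an acyclic ext-quiver
implies (L1). An object $M$ is faithful if $\langle M\rangle$ contains
all objects of finite length. Hence the hypotheses of
\cite[Theorem~4.7]{Kr} imply those of Theorem~\ref{th:main}.
\end{rem}

\begin{rem}
Theorem~\ref{th:class} extends \cite[Corollary~1.3]{Kr} to all posets.
Suppose that, for all $y$, each $b\in\End(S_y)$ lifts to $M_y$. For
$x\le y$ a lift acts on $M_y(x)=D_x$ as left multiplication by some
$a$, and \eqref{eq:nat} gives $ag_{xy}=g_{xy}b$. Thus
$C_{xy}=D_xg_{xy}$, and $b\mapsto a$ is a ring homomorphism
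$\kappa_{xy}\colon D_y\to D_x$. The maps $\Delta_{xyz}$ show that
$\kappa_{xy}\kappa_{yz}=\kappa_{xz}$. So $C$ is a sheaf of division
rings on $P$, and its representations are given by semilinear maps
$V(y)\to V(x)$. Conversely, for such a sheaf the elements
$\kappa_{xy}(b)$ define a lift of $b$.
\end{rem}

\begin{exm}\label{ex:two}
On the poset $\{x<y\}$, any non-zero cyclic bimodule is a coefficient
system. The choice $C_{xy}=\mathbb C\otimes_\R\mathbb C$ gives Ringel's
example in \cite[Example~3.4]{Kr}, which is excluded from Krause's
theorems.

Now take $D_x=D_y=\R$ and $C_{xy}=\R\otimes_{\mathbb Q}\R$. Choose left
linearly independent elements $c_1,\dots,c_n\in C_{xy}$. Put $V(y)=\R$,
$V(x)=\R^n$ and $\rho_{xy}(1)=\sum_ie_i\otimes c_i$. Then $V$ is local
of length $n+1$ with top $S_y$. Since $n$ is arbitrary, no projective
object of this length category maps onto $S_y$.
\end{exm}

\begin{rem}
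Unlike (L3), condition (L1) cannot be dropped without admitting all
finite dimensional local $\K$-algebras $B$ with residue field $\K$ as
quotients. Write $B$ as a quotient of $A/J^n$, where $A$ is a finitely
generated free algebra and $J$ is the ideal of the generators. Choose a
word $t_1\cdots t_\ell$ in the generators that contains every word of
length less than $n$ as a consecutive subword. Let $M$ have basis
$e_0,\dots,e_\ell$, with $e_{i-1}t_i=e_i$ and all other products with
generators zero. Then $M$ is uniserial. Its annihilator $I$ is spanned
by the words that do not occur, so $I\subseteq J^n$. The finite
dimensional modules over $A/I$ satisfy (L0), (L2) and (L3), and $B$ is
a quotient of $A/I$.
\end{rem}

\begin{rem}
The representations of $(\mathbb N,\le)$ of uniformly bounded dimension
satisfy all hypotheses of Theorem~\ref{th:main} except (L0). The
sheaves of vector spaces with finite dimensional stalks on $\R$, with
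its usual topology, satisfy all of them except the part of (P2) about
multiplicities in intersections. Here the simple objects are the
skyscrapers. The subsheaves of the constant sheaf given by the
intervals $(-\varepsilon,\varepsilon)$ have multiplicity one at $0$,
but their intersection is zero.
\end{rem}

\section{A generalisation}

The last example suggests passing from posets to spaces. In this
section $\A$ is a Grothendieck category, which need not have any simple
objects.

\subsection*{Multiplicity free objects}

As in \cite{St}, two objects are \emph{unrelated} if they have no
isomorphic non-zero subquotients. We now call $M$ \emph{multiplicity
free} if $U$ and $M/U$ are unrelated for every $U\subseteq M$. Under
(P1) this agrees with the earlier definition. The object $M$ is a
\emph{subgenerator} if every object is a subquotient of a coproduct
$M^{(I)}$. A \emph{frame} is a complete lattice in which finite meets
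distribute over all joins, such as the lattice of open subsets of a
space or a locale.

\begin{lem}\label{le:frame}
Let $M$ be a multiplicity free subgenerator.
\begin{enumerate}
\item For $U\subseteq M$, each object $X$ has a unique subobject $X_U$
such that $X_U$ is unrelated to $M/U$ and $X/X_U$ is unrelated to $U$.
\item The map $U\mapsto(-)_U$ is an isomorphism from the lattice of
subobjects of $M$ to the poset of exact subfunctors of the identity of
$\A$. This lattice is a frame.
\item An endomorphism $f$ of a subquotient $Y$ of $M$ preserves all
subobjects of $Y$. We have $Y=\Ker f\oplus\Img f$, and $f$ is
invertible on $\Img f$.
\end{enumerate}
\end{lem}
\begin{proof}
The objects unrelated to a fixed object are closed under subquotients,
extensions and directed unions, hence under coproducts. So only the
zero object is unrelated to $M$, or to both $U$ and $M/U$. Consequently
there are no non-zero morphisms, in either direction, between an object
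unrelated to $U$ and one unrelated to $M/U$. We have
$(M^{(I)})_U=U^{(I)}$. Passing to subquotients as in the first
paragraph of the proof of Lemma~\ref{le:torsion} gives (1), and shows
that $(-)_U$ is an exact functor with $M_U=U$.

Any subfunctor $t$ of the identity commutes with coproducts. If it is
exact, then for $N\subseteq X$ we have $tN=N\cap tX$, and $t(X/N)$ is
the image of $tX$. So $t$ is determined by $tM$, compatibly with
inclusions. It also preserves sums of subobjects. Since $V_U=V\cap U$
for $V\subseteq M$, we obtain (2).

Let $Y=U/V$. Its subobjects are the $W/V=Y_W$ with
$V\subseteq W\subseteq U$, so they are preserved by $f$. Each is
unrelated to the corresponding quotient. Since
$\Img f\cong Y/\Ker f$, it follows that $\Ker f\cap\Img f=0$. Also
$Y/(\Ker f+\Img f)$ is a quotient of both $\Img f$ and $Y/\Img f$, so
it vanishes. This gives (3).
\end{proof}

\subsection*{Sheaves of division rings}

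A sheaf of rings $\OO$ on a frame $L$ is a \emph{sheaf of division
rings} if $\OO(U)\neq0$ for $U\neq0$, and for each $s\in\OO(U)$ one can
write $U=U'\vee U''$ with $s$ zero on $U'$ and invertible on $U''$. On
a topological space this means that all stalks are division rings. Let
$\Mod\OO$ be the category of sheaves of right $\OO$-modules. For
$U\in L$, let $\OO_U\subseteq\OO$ be the submodule generated by
$1\in\OO(U)$. It represents the functor of sections over $U$, so these
submodules generate $\Mod\OO$.

The following theorem is an additive counterpart of the
characterisation of localic toposes \cite[IX.5]{MM}. Condition (S2) is
a local form of self-projectivity, and we adapt the usual argument for
relative projectivity with respect to direct sums \cite[\S18]{Wi}.

\begin{thm}\label{th:sheaves}
A Grothendieck category is equivalent to $\Mod\OO$ for a sheaf of
division rings $\OO$ on a frame $L$ if and only if it has a
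subgenerator $M$ satisfying the following:
\begin{enumerate}
\item[(S1)] The object $M$ is multiplicity free.
\item[(S2)] For $U,V\subseteq M$ and $f\colon U\to M/V$, the object $U$
is a sum of subobjects on each of which $f$ lifts to $M$.
\end{enumerate}
One may take for $L$ the lattice of subobjects of $M$, with
$\OO(U)=\End(U)$. For any such equivalence, $L$ is isomorphic to the
poset of exact subfunctors of the identity.
\end{thm}
\begin{proof}
In $\Mod\OO$ take $M=\OO$. This is a subgenerator. Each section of a
submodule $N\subseteq\OO$ is locally zero or invertible, so $N=\OO_U$
for the largest $U$ with $1\in N(U)$. Moreover $\OO_U\subseteq\OO_V$
implies $U\le V$, because $\OO(W)\neq0$ for $W\neq0$. So the subobjects
of $\OO$ form a lattice isomorphic to $L$. A subquotient of $\OO_U$ is
generated by sections over elements below $U$, while a subquotient of
$\OO/\OO_U$ has no non-zero sections there. This gives (S1). Condition
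(S2) says that sections of $\OO/\OO_V$ lift locally to $\OO$. The last
assertion of the theorem now follows from Lemma~\ref{le:frame}(2).

Conversely, let $M$ satisfy (S1) and (S2), and let $L$ be its frame of
subobjects. For $U=\sum_iU_i$ in $L$, the sequence
\[\bigoplus_{i,j}U_i\cap U_j\longrightarrow\bigoplus_iU_i
\longrightarrow U\longrightarrow0\]
is exact. For finite families this follows by induction from
distributivity, and in general by taking directed colimits. Hence
$\Gamma X\colon U\mapsto\Hom(U,X)$ is a sheaf on $L$ for each $X$. Put
$\OO=\Gamma M$. Every morphism $U\to M$ lands in $M_U=U$, so
$\OO(U)=\End(U)$. By Lemma~\ref{le:frame}(3), $\OO$ is a sheaf of
division rings. We obtain a left exact functor
$\Gamma\colon\A\to\Mod\OO$. It preserves directed unions, because for a
morphism $U\to\sum_iX_i$ the preimages of the $X_i$ cover $U$. So it
preserves coproducts.

We show that $\Gamma$ is exact. Let $p\colon X\to Y$ be an epimorphism
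and $f\colon U\to Y$ a morphism with $U\in L$. We must lift $f$
locally. Suppose first that $X=M^n$, and put $Y'=p(M^{n-1})$. The last
summand maps onto $Y/Y'$. By (S2), after passing to a cover of $U$,
there is $h\colon U\to M^n$ such that $f-ph$ lands in $Y'$. Induction
on $n$ settles this case. If $X=M^{(I)}$, then $f$ lands locally in the
image of a finite subsum, and the first case applies. In general write
$X=N/N'$ and $Y=N/N''$ with
$N'\subseteq N''\subseteq N\subseteq M^{(I)}$. Then $f$ lifts locally
along $M^{(I)}\to M^{(I)}/N''$, and the lifts land in $N$.

A non-zero object has a non-zero subquotient of the form $U/V$ with
$U\subseteq M$, and $\Gamma(U/V)\neq0$. So $\Gamma$ is faithful. A
morphism $f\colon W\to U$ with $W,U\in L$ is an endomorphism of $W$,
and $W$ is covered by $\Ker f$ and by $\Img f\subseteq U$. Therefore
$\Gamma U=\OO_U$, and $\Gamma$ induces bijections
\[\Hom(U,X)\longrightarrow\Hom(\Gamma U,\Gamma X)=(\Gamma X)(U).\]
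The evaluation map $\bigoplus_{U\to X}U\to X$ becomes an epimorphism
under $\Gamma$, so it is one. Thus every object of $\A$ has a
presentation by coproducts of objects $U\in L$, and $\Gamma$ is fully
faithful. Every $\OO$-module has a presentation by coproducts of the
$\OO_U$, so $\Gamma$ is essentially surjective.
\end{proof}

In particular, a sober space is determined by its abelian category of
sheaves of vector spaces. By comparison, the Gabriel spectrum of that
category gives the space with its Skula topology \cite{HH}. We do not
classify the Grothendieck categories that satisfy (S1) without (S2).
When there are enough simple objects, however, (S2) follows from (L3).

\begin{cor}\label{co:spaces}
Let $\A$ be a connected Grothendieck category in which every non-zero
object has a simple subquotient. Then $\A$ is equivalent to the
category of sheaves of $\K$-vector spaces on a topological space $T$,
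for some field $\K$, if and only if it has a multiplicity free
subgenerator $M$ and satisfies \emph{(L3)}.

One may take $\K=Z(\A)$ and for $T$ the set of isomorphism classes of
simple objects, with the supports of the subobjects of $M$ as open
sets.
\end{cor}

This covers the sheaves on every connected $T_1$-space, and the
category of all representations of every connected poset.

\begin{proof}
For sheaves of vector spaces, let $M$ be the constant sheaf. A simple
object has the form $U/V$ with $U\subseteq M$. By (S2) each of its
endomorphisms is locally a scalar, and hence a scalar. So the
conditions are necessary.

For the converse, let $0\neq z\in Z(\A)$. Then $z_M\neq0$, since $M$ is
a subgenerator. Write $M=U\oplus V$ with $U=\Ker z_M$ and
$V=\Img z_M$. Lemma~\ref{le:frame}(1) gives natural decompositions
$X=X_U\oplus X_V$, so $U=0$ by connectedness. Thus $z$ is invertible on
$M$, and on all its subquotients by Lemma~\ref{le:frame}(3). The kernel
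and cokernel of any $z_X$ are killed by $z$. They are therefore
unrelated to $M$, hence zero. So $\K=Z(\A)$ is a field.

Let $\alpha$ be an endomorphism of a subquotient $Y$ of $M$, and put
$Y'=\sum_{z\in\K}\Ker(\alpha-z)$. On a simple subquotient $S$ of $Y$,
the map $\alpha$ induces some $z\in\K$ by (L3). Since $\alpha-z$ is
invertible on all subquotients of $Y/\Ker(\alpha-z)$, the object $S$ is
unrelated to $Y/Y'$. As this holds for every $S$, we get $Y'=Y$.

A morphism $f\colon U\to M/V$ kills $U\cap V$ and lands in
$(M/V)_U\cong U/(U\cap V)$. So it comes from an endomorphism of this
subquotient, and we have just seen that it is locally a scalar. This
proves (S2). It also shows, for $V=0$, that $\K\to\OO$ is locally
surjective, so $\OO$ is the constant sheaf.

Finally, $U\mapsto\supp U$ preserves sums. It preserves finite
intersections: a common simple subquotient $S$ of $U$ and $V$ satisfies
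$S=S_U$, so it is a subquotient of $V_U=U\cap V$. It is injective,
since for $U\not\subseteq V$ a simple subquotient of $U/(U\cap V)$ is
unrelated to $V$. Thus $L$ is the frame of open subsets of $T$, and
Theorem~\ref{th:sheaves} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.~Bennett-Tennenhaus and J.~D.~Rock,
\emph{Representations of infinite species}, arXiv:2606.27668.

\bibitem{Br} A.~Brugui\`eres, \emph{Th\'eorie tannakienne non
commutative}, Comm. Algebra \textbf{22} (1994), 5817--5860.

\bibitem{De} P.~Deligne, \emph{Cat\'egories tannakiennes}, in: The
Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem{Fe} R.~B.~Feinberg, \emph{Characterization of incidence
algebras}, Discrete Math. \textbf{17} (1977), 47--70.

\bibitem{Ga} P.~Gabriel, \emph{Indecomposable representations II},
Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem{HH} M.~Harsu and E.~Hyry, \emph{Gabriel spectrum of
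persistence categories}, arXiv:2609.25761.

\bibitem{Hu} A.~Huber, \emph{Galois theory of periods}, M\"unster J.
Math. \textbf{13} (2020), 573--596.

\bibitem{IK} M.~C.~Iovanov and G.~D.~Koffi, \emph{On incidence algebras
and their representations}, arXiv:1702.03356.

\bibitem{Kr} H.~Krause, \emph{Ordnung muss sein}, arXiv:2602.01316.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in geometry and
logic}, Springer, 1992.

\bibitem{St} W.~Stephenson, \emph{Modules whose lattice of submodules
is distributive}, Proc. London Math. Soc. (3) \textbf{28} (1974),
291--310.

\bibitem{Wi} R.~Wisbauer, \emph{Foundations of module and ring theory},
Gordon and Breach, 1991.

\end{thebibliography}

\end{document}
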